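\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\E}{\mathbb{E}}

\title{The exact threshold for decomposing the random graph\\ into arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{totally $F$-decomposable} if it splits into copies of the members of $F$ with any
prescribed multiplicities that give the right number of edges. Yuster proved that for a fixed family
$F$ of trees, $G(n,C_F\log n/n)$ almost surely has this property. We identify the exact obstruction,
and we allow the trees to grow. For every $\eps>0$ there is a $c>0$ such that the following holds
almost surely, simultaneously for all $k\le n^c$, all $m\ge(1+\eps)kn$ and all families $F$ of trees
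with at most $k$ edges. If each edge of the $m$th graph of the random graph process lies in a copy of
each member of $F$, then this graph is totally $F$-decomposable. It follows that the threshold for
decomposition into a fixed tree with at least two edges is $\log n/(2n)$, and we find the limiting
probability in the critical window. We also determine the threshold, including its constant, for the
family of all trees with at most $k=n^{o(1)}$ edges. It is $2k/n$ when $k\ge1.63\log n$.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, trees in a decomposition have at least one edge, and
logarithms are natural. We use the terminology of \cite{Bo} for random graphs, and the standard
probabilistic tools of \cite{AlSp}. An \emph{$H$-decomposition} of a graph $G$ is a partition of its
edges into copies of $H$. An \emph{optimal $H$-packing} is a set of $\lfloor e(G)/e(H)\rfloor$
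edge-disjoint copies of $H$ in $G$.

When $H$ is a fixed tree, the divisibility of $e(G)$ by $e(H)$ is often enough for an
$H$-decomposition. Yuster \cite{Yu1} showed this for strong edge-expanders. Bensmail, Harutyunyan,
Le, Merker and Thomass\'e \cite{BHLMT} showed it for all graphs whose edge-connectivity is large in
terms of $H$, as Bar\'at and Thomassen had conjectured. For large trees, the known exact results
mostly concern dense graphs. Ringel's conjecture was proved for large complete graphs by Montgomery,
Pokrovskiy and Sudakov \cite{MPS} and by Keevash and Staden \cite{KeSt}; the second paper decomposes
dense quasirandom graphs on $n$ vertices into $n$ copies of one tree. In sparse random graphs, Ferber
and Samotij \cite{FeSa} found approximate packings of large trees. Decompositions of random regular
graphs into stars are studied in \cite{DGILP,Har}.

Let $F$ be a family of graphs. Following \cite{Yu}, call $G$ \emph{totally $F$-decomposable} if, for
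every list $T_1,\dots,T_N$ of members of $F$ (repetitions allowed) with $\sum e(T_i)=e(G)$, the edges
of $G$ can be partitioned into copies of $T_1,\dots,T_N$. Yuster \cite{Yu} proved that if $F$ is a
fixed family of trees and $C\ge(28\sum_{H\in F}e(H))^{30}$, then $G(n,C\log n/n)$ is totally
$F$-decomposable \emph{almost surely}, that is, with probability tending to $1$. This locates the
threshold up to a factor depending on $F$. For one fixed tree, \cite{BHLMT} allows any $C>1$.
No connectivity criterion applies directly when $C<1$, since the random graph is then disconnected.

There are two simple obstructions. The first is local. Say that an edge $uv$ of $G$ \emph{admits} the
tree $H$ if $H$ has adjacent vertices $x,y$ with $\deg_H(x)\le\deg_G(u)$ and $\deg_H(y)\le\deg_G(v)$.
An edge that does not admit $H$ lies in no copy of $H$. The second is global. The centers of the
stars in a star decomposition form a vertex cover. Hence a random graph of growing average degree
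needs at least $(1-o(1))kn$ edges in order to split into stars with $k$ edges. Our main result says
that there is no other obstruction. Let $G_0,G_1,\dots$ be the random graph process on $n$ vertices,
in which the edges appear one by one in a uniformly random order.

\begin{theo}\label{main}
For every $\eps>0$ there is a $c>0$ such that the random graph process almost surely has the
following property. Let $k\le n^c$, let $m\ge(1+\eps)kn$, and let $F$ be any family of trees with at
most $k$ edges each. If every edge of $G_m$ admits every member of $F$, then $G_m$ is totally
$F$-decomposable.
\end{theo}

In particular, throughout this range $G_m$ has an $H$-decomposition if and only if $e(H)$ divides $m$
and every edge lies in a copy of $H$. For a fixed tree this gives the limiting probability. Call an
ordered pair $(a,b)$ of positive integers \emph{bad} if an edge whose ends have degrees $a,b$ does
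not admit $H$. If $e(H)\ge2$, the set of bad pairs is finite and contains $(1,1)$.

\begin{coro}\label{window}
Let $H$ be a fixed tree with at least two edges, let $r$ be the maximum of $a+b-1$ over the bad
pairs, and put
\[
\kappa=2^{-r-1}\sum_{(a,b)\ \mathrm{bad},\ a+b=r+1}\frac1{(a-1)!\,(b-1)!}.
\]
If $x$ is fixed, $e(H)$ divides $m$, and $m=\frac n4(\log n+r\log\log n+x+o(1))$, then the
probability that $G_m$ has an $H$-decomposition tends to $\exp(-\kappa e^{-x})$.
\end{coro}

For example, $r=1$ for paths and $r=2h-3$ for $K_{1,h}$. Next, let ${\cal T}_k$ be the family of all
trees with at most $k$ edges, and let $d_k$ be the solution $d>k$ of $2(d-k-k\log(d/k))=\log n$.

\begin{coro}\label{all}
Fix $\eps>0$, let $2\le k=n^{o(1)}$, and put $d^*=\max\{2k,d_k\}$. If $np\ge(1+\eps)d^*$, then
$G(n,p)$ is almost surely totally ${\cal T}_k$-decomposable. If $1\le np\le(1-\eps)d^*$, then almost
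surely it is not.
\end{coro}

We have $d^*=(\frac12+o(1))\log n$ for $k=o(\log n)$, and $d^*=2k$ for $k\ge\log n/(2-2\log2)$.
Thus every $C>1/2$ works in Yuster's theorem, for all fixed families at once. For $C<1/2$ there are
many isolated edges, and there is no optimal $H$-packing for any fixed tree $H\ne K_2$.

Section 2 proves Theorem \ref{main} and its corollaries, apart from two packing lemmas that are
proved in Appendix A. Section 3 states some open problems.

\section{Proof of the main result}
We first prove a deterministic decomposition lemma, and then apply it to the random graph. Several
ideas come from earlier work. Concatenating trees, and finding edges through an orientation with
prescribed outdegrees, appear in \cite{Yu}; completing a packing by its leaves in this way is also
the method of \cite{ABCT}. Our division into cases resembles those of \cite{MPS,KeSt}. Pushing the
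uncovered edges into a small vertex set is a step of iterative absorption, as in \cite{BKLO}.

The deterministic statements concern a sequence of graphs $G$ with vertex set $V\cup Q$, where $V$
and $Q$ are disjoint and $n=|V|\to\infty$, together with a parameter $d=\Omega(\log n)$. Asymptotic
estimates are uniform over the vertices, sets and trees involved, and conclusions are asserted for
large $n$. We may always pass to a subsequence. Let $e(X,Y)$ count the ordered adjacent pairs in
$X\times Y$, and let $e(X)$ count the edges inside $X$. We call $G$ \emph{semi-random} if:
\begin{enumerate}
\item[(S1)] Each vertex of $V$ has $(1+o(1))d$ neighbors in $V$ and $o(d)$ neighbors in $Q$. Only
$o(n)$ edges meet $Q$.
\item[(S2)] $e(X,Y)=d|X||Y|/n+O(\sqrt{d|X||Y|})$ for all $X,Y\subseteq V$.
\item[(S3)] Every subgraph $Z$ with at most $d^2$ vertices satisfies $\cyc(Z)=o(|V(Z)|)$.
\end{enumerate}
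Here $\cyc$ is the cycle rank: edges minus vertices plus components. By (S3) the girth of $G$ tends
to infinity.

The set $Q$ will contain the exceptional vertices of the random graph, and the edges inside it will
be covered in advance. A list of trees is \emph{seeded} if $G[Q]$ is decomposed into trees of
diameter at most $3$, called \emph{seeds}, each identified with a subtree of a different member of
the list. A vertex of a seed is \emph{open} if, in that member, it has a neighbor outside the seed.
We require every open vertex to lie in only one seed and to have $(1+o(1))d$ neighbors in $V$.
Note that there are $o(n)$ seeds.

\begin{lemma}\label{det}
Fix $0<\eps<1/5$. Let $G$ be semi-random, and consider a seeded list of trees with at most
$(\frac12-\eps)d$ edges each and $e(G)$ edges in total. Then $G$ decomposes into copies of these
trees, in such a way that each tree with a seed meets $G[Q]$ exactly in its seed.
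\end{lemma}

Until this lemma is proved, $G$ is semi-random and $\eps$ is fixed. Our first tool prevents a growing
tree from running into itself. It is a variant of the critical set argument of Friedman and Pippenger
\cite{FrPi}; see \cite{GiHu} for a related result on induced trees. Choose a positive $\zeta=o(1)$
such that (S3) reads $\cyc(Z)\le\zeta|V(Z)|/2$. For a tree $X\subseteq G$ with at most $d$ edges and
a subgraph $Z\subseteq G$, put
\[
f_X(Z)=\cyc(X\cup Z)-\tfrac14|V(Z)\cap V(X)|-\zeta|V(Z)\setminus V(X)|.
\]
Call $X$ \emph{clean} if $f_X(Z)\le0$ whenever $Z$ has at most $3d$ vertices.

\begin{lemma}\label{clean}
For trees in $G$ with at most $d$ edges the following hold.
\begin{enumerate}
\item A tree of bounded diameter is clean.
\item Suppose that a homomorphism from a tree $T$ to $G$ is injective on edges and maps a subtree
$T'$ isomorphically onto a clean tree. If all vertices of $T$ are at bounded distance from $T'$, then
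it is injective.
\item Let $X$ be clean and $y\in V(X)$. With at most one exception, each edge $yz\notin E(X)$ has
this property: if $P$ is a path of length at most $5$ that starts with $yz$ and has no edge in $X$,
and $e(X)+e(P)\le d$, then $X\cup P$ is a clean tree.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, let $Z$ have $j$ vertices in $X$. They lie in a subtree $X'$ of $X$ with $O(j)$ vertices.
Hence $\cyc(X\cup Z)=\cyc(X'\cup Z)\le O(\zeta j)+\zeta|V(Z)\setminus V(X)|$.

For part 2, let $X$ be the image of $T'$. Add the other vertices one at a time, moving away from
$T'$, until two vertices first have the same image. Let $Z$ be the image of their paths to $T'$. It
has bounded size and at most two vertices in $X$, and $X\cup Z$ has a cycle. So
$f_X(Z)\ge\frac12-O(\zeta)>0$, a contradiction.

In part 3, $X'=X\cup P$ is a tree by part 2. Suppose that $f_{X'}(Z)>0$ and $|V(Z)|\le3d$. Then
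$|V(Z)|<|V(X')|$, as otherwise $\cyc(X'\cup Z)\le\zeta|V(Z)|$. Also $Z$ meets $P-y$, as otherwise
$f_{X'}(Z)=f_X(Z)$. Comparing the vertex terms gives
\[
0\ge f_X(Z\cup P)\ge f_{X'}(Z)+\tfrac14-5\zeta-\tfrac14\cdot{\bf 1}[y\notin V(Z)].
\]
Thus $y\notin V(Z)$, and $Y=Z\cup P$ satisfies $f_X(Y)>-5\zeta$. Suppose that two paths with
different first edges give such graphs $Y_1,Y_2$. Then $y$ is isolated in $Y_1\cap Y_2$, so
$f_X(Y_1\cap Y_2)=f_X((Y_1\cap Y_2)-y)-\frac14\le-\frac14$. The cycle rank is the nullity function of
the graphic matroid, so $f_X$ is supermodular. Therefore $f_X(Y_1\cup Y_2)>\frac14-10\zeta>0$. This
is impossible, since $Y_1\cup Y_2$ has at most $3d$ vertices.
\end{proof}

So a clean tree can be extended from any of its vertices as long as there are two edges to choose
from. In particular, a subgraph of minimum degree greater than $\Delta$ contains a clean copy of
every tree with at most $d$ edges and maximum degree at most $\Delta$.

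To \emph{place} some trees is to map them edge-disjointly into $G$, each as in part 2 of Lemma
\ref{clean}. We may then attach pendant trees of bounded depth along arbitrary unused edges, and the
maps remain injective. We often place a tree with some leaves omitted. Each omitted leaf leaves a
\emph{slot} at the image of its neighbor. A slot at $v$ can be \emph{filled} by any unused edge at $v$.

Next we divide $G$ into parts for separate uses. Let $U\subseteq V$ with $|U|=\Omega(n)$, and fix
$\rho>0$. A \emph{layer of density $\rho$ on $U$} is an oriented subgraph $D$ of $G[U]$ in which all
indegrees and outdegrees are $(\rho+o(1))d|U|/n$, and the number of arcs from $X$ to $Y$ is
\begin{equation}\label{mix}
\rho d|X||Y|/n+O\big(\sqrt{d|X||Y|}+n\big)\qquad\text{for all }X,Y\subseteq U.
\end{equation}
If $|X|\le|U|/2$, then among the arcs with tail in $X$ the proportion with head in $X$ is at most
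\begin{equation}\label{stay}
\min\Big\{\frac12+o(1),\ \frac{2|X|}{\rho|U|}+O(d^{-1/2})\Big\}.
\end{equation}
The second bound follows from (S2). The first follows from the second if $|X|<n/\sqrt d$, and from
(\ref{mix}) otherwise.

A set $X\subseteq V$ is \emph{evenly spread} with respect to some layers on $V$ if
$|X\cap N|=|X||N|/n+o(d)$ whenever $N$ is an in-neighborhood or out-neighborhood in one of them, or
the neighborhood in $V$ of an open vertex. The restriction of a layer to an evenly spread set of
linear size is a layer of the same density.

\begin{lemma}\label{tools}
\begin{enumerate}
\item Some orientation of $G[V]$ is a layer of density $1/2$. A layer of density $\rho$ splits into
layers of any fixed positive densities with sum $\rho$.
\item Given boundedly many layers on $V$, we can partition $V$ into boundedly many evenly spread sets
of any prescribed sizes.
\item Fix $\alpha>0$, and let $Z_0\subseteq V$ with $|Z_0|\le\alpha n/4$. Its \emph{$\alpha$-closure}
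$Z$ is obtained by repeatedly adding vertices of $V$ with at least $\alpha d$ neighbors in the
current set. Then $|Z|\le2|Z_0|$, and only $O(|Z_0|/d)$ vertices of $V$ have at least $\alpha d$
neighbors in $Z$.
\item In any digraph, given integers $0\le t(v)\le\deg^+(v)$, we can select $t(v)$ arcs out of each
$v$ so that the number selected into each $u$ is $\sum_{v\to u}t(v)/\deg^+(v)$, rounded up or down.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following fact, here and in the appendix.
\begin{quote}
$(*)$ Color some objects independently with boundedly many colors. Consider $O(n)$ sets of $O(d)$
objects, with each object in $O(d)$ sets. With probability $e^{-o(n)}$, the number of objects of each
color in each set is within $d^{2/3}$ of its mean.
\end{quote}
Indeed, each bad event has probability $\exp(-\Omega(d^{1/3}))$ and depends on $O(d^2)$ others, so
the Local Lemma gives probability at least $(1-d^{-3})^{O(n)}$.

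For part 1, orient the edges, or color the arcs, independently at random. Fact $(*)$ controls the
degrees. By Bernstein's inequality, a count with mean $\mu$ deviates by $O(\sqrt{n\mu}+n)$ except
with probability $e^{-3n}$. So (\ref{mix}) holds for all $4^n$ pairs of sets except with probability
$e^{-n}$, and both requirements can be met together.

For part 2, let the sizes be $n_i$. Give each vertex color $i$ with probability
$\max\{0,n_i/n-d^{-1/4}\}$, and a spare color otherwise. Apply $(*)$ to the neighborhoods and to a
partition of $V$ into blocks of size $\Theta(d)$. Then color $i$ is used at most $n_i$ times, and each
neighborhood has $o(d)$ spare vertices. Use the spare vertices to correct the sizes.

For part 3, let $|Z|\le\alpha n/2$ and let $Y$ be the set of vertices with at least $\alpha d$
neighbors in $Z$. By (S2), $\alpha d|Y|/2=O(\sqrt{d|Y||Z|})$, so $|Y|=O(|Z|/d)$. All added vertices
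lie in $Y$, so the process stops before the size doubles. Part 4 is the integrality theorem for flows.
\end{proof}

The next two lemmas will let us fill the last slots.

\begin{lemma}\label{orient}
Let $A,L$ be edge-disjoint graphs on $U$, and let $s:U\to\mathbb Z$ have sum $e(A)+e(L)$. Suppose
that $0\le s(v)-\deg_A(v)/2\le h$ for all $v$, that $e_L(X)\le h|X|$ for all $X$, and that
$e_A(X,U\setminus X)\ge2h|X|$ whenever $|X|\le|U|/2$. Then $A\cup L$ has an orientation with
outdegrees $s$.
\end{lemma}
\begin{proof}
By Hakimi's theorem \cite{Hak}, it suffices that every set $X$ spans at most
$s(X)=\sum_{v\in X}s(v)$ edges. Put $Y=U\setminus X$. If $|X|\le|U|/2$, then
$s(X)\ge e_A(X)+e_A(X,Y)/2\ge e_A(X)+e_L(X)$. Otherwise
$s(Y)\le e_A(Y)+e_A(X,Y)/2+h|Y|\le e_A(Y)+e_A(X,Y)$. So at least $s(Y)$ edges meet $Y$, and at most
$s(X)$ do not.
\end{proof}

\begin{lemma}\label{expander}
Let $1\le h=o(d)$. A layer of density $\rho$ on $U$ contains a graph $A$ with maximum degree $o(d)$
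and at most $Ch|U|$ edges, such that $e_A(X,U\setminus X)\ge h|X|$ whenever $|X|\le|U|/2$. The
constant $C$ depends only on $\rho$.
\end{lemma}
\begin{proof}
Each vertex selects a uniformly random set of $q=\lfloor Ch\rfloor$ outgoing arcs. An indegree is a
sum of independent indicators with mean $o(d)$. Since $d=\Omega(\log n)$, almost surely all
indegrees are $o(d)$.

It is enough to show that at least $qx/5$ selected arcs leave each set $X$ of size $x\le|U|/2$ that
is connected in $G$. For $x\le d^2$ this holds because $X$ spans at most $2x$ edges, by (S3). For
$x>d^2$ the number of such sets is at most $\min\{\binom{|U|}x,n(2ed)^x\}\le R^x$, where
$R=\min\{e|U|/x,d^2\}\ge2e$. By (\ref{stay}), the expected proportion of the $qx$ arcs that stay in
$X$ is at most $\pi=\min\{0.6,R^{-a}\}$, for some $a=a(\rho)>0$. By the Chernoff--Hoeffding bound,
the proportion exceeds $0.8$ with probability at most $\pi^{a'qx}$, where $a'>0$ is absolute. For
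large $C$ this is at most $R^{-2x}$, and the union bound applies.
\end{proof}

The two packing lemmas follow. The first places almost enough trees to exhaust a layer. The second
uses a few trees to create prescribed slots, or to cover prescribed edges. Both are proved in
Appendix A.

\begin{lemma}\label{approx}
Fix $\delta>0$, and let $M$ be a layer on $V$ of density at least $\frac12-\frac\eps4$. Consider a
seeded list of $O(n)$ trees with at most $(\frac12-\eps)d$ edges each and at most $e(M)-\delta nd$
edges in total. Suppose that $n$ of the trees without seeds are each given a root, and a label from a
bounded set. Then the trees can be placed, extending the seeds, so that these roots are mapped
bijectively onto $V$. All vertices outside the seeds are mapped into $V$, and the edges used inside
$V$ belong to $M$. Moreover, the roots with each label can be made evenly spread with respect to any
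given layer on $V$.
\end{lemma}

\begin{lemma}\label{cover}
Let $D$ be a layer of density $\rho$ on $U$. Fix $\eta>0$, sufficiently small in terms of $\rho$ and
a lower bound for $|U|/n$. Consider $\lfloor\eta n\rfloor$ trees, each with between $d/8$ and $d$
edges and with maximum degree at most $\Delta=o(d)$.
\begin{enumerate}
\item[(a)] Suppose that each tree has at least $\lambda\ge2$ leaves. Let $r:U\to\mathbb Z_{\ge0}$
satisfy $\max r=o(d)$ and
\[
\sum_{v:\,r(v)>0}\big(r(v)+\min\{\lambda,\Delta\}\big)\le\eta\lambda n/50.
\]
Then the trees can be placed in $D$, with some leaves omitted, leaving exactly $r(v)$ slots at each $v$.
\item[(b)] Suppose that each tree has $o(d)$ leaves. Let $\cal P$ be a set of edge-disjoint paths in
$G[V]$ of length at most $4$, with both ends in $U$ and no edge in $D$. If each vertex is an end of
$o(d)$ paths, then the trees can be placed using all edges of these paths, and otherwise only edges
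of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{det}]
While two trees without seeds have fewer than $d/8$ edges, concatenate them by identifying a vertex
of one with a vertex of the other. It suffices to treat the new list, which has $O(n)$ members. At
least $(1+2\eps)n$ of them have no seed and at least $d/8$ edges. Among these, let $\cal R$ consist
of the $\lceil\eps n\rceil$ with the smallest maximum degrees, and let $\Delta_0$ be the largest
degree in $\cal R$. We may assume that $\Delta_0=\Omega(d)$ or $\Delta_0=o(d)$.

A \emph{branch} at a vertex $x$ of a rooted tree consists of an edge from $x$ to a child, together
with everything below that child. Its \emph{type} is its isomorphism class as a tree rooted at $x$.

\medskip\noindent{\bf Case 1: $\Delta_0=\Omega(d)$.}
At least $(1+\eps/2)n$ trees without seeds can be rooted at a vertex of degree $\Omega(d)$. At least
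half of the branches at such a root have bounded size, so $\Omega(d)$ of them have a common bounded
type. Label the tree by this type. We can choose $n$ of these trees so that either (i) every label is
the single edge, or (ii) $\Omega(n)$ of them have the same label $S_0$, with $e(S_0)\ge2$. In (i) let
$S_0$ be the single edge. Let $f$ be an edge of $S_0$ that leads to a leaf other than the root. We may
assume that the proportion of chosen trees with label $S$ tends to a limit $\eta_S$.

Fix a small $\gamma>0$ and a much smaller $\delta>0$, and put $\tau=\gamma\eta_{S_0}>0$. From each
chosen tree remove $\lfloor\gamma d\rfloor$ branches at the root, of the type given by its label.
In (ii), reserve a layer of density $\gamma+\delta$ for the first edges of these branches. Also
reserve a layer of density $\gamma\eta_S+\delta$ for every other edge of every label $S$, except for
$f$. Let $J$ be the number of layers reserved so far, with $J=0$ in (i). In both cases reserve a layer
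$A$ of density $\tau-(J+1)\delta$. The reserved densities sum to $\gamma\sum_S\eta_Se(S)-\delta$. So
the remaining layer $M$ has $(\delta+o(1))nd$ more edges than the pruned list. Place this list by
Lemma \ref{approx}. In (ii), make the labels evenly spread with respect to the layer for first edges.

In (ii) we now attach the removed branches, except for the copies of $f$. Treat the edges of each
label $S$ in order from the root, and apply part 4 of Lemma \ref{tools} in the corresponding layer.
By induction, each nonroot vertex of $S$ that has been treated is mapped $(\gamma\eta_S+o(1))d$ times
to each vertex of $V$. Hence the next layer always has enough outgoing arcs.

In both cases every vertex of $V$ now has $(\tau+o(1))d$ slots. Fill $o(d)$ of them with its unused
edges to $Q$. Let $s(v)$ slots remain at $v$, and let $L$ be the graph of unused edges outside $A$.
The number of slots equals the number of unused edges. Thus
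\[
s(v)-\deg_A(v)/2=((J+1)\delta+o(1))d,\qquad e(L)=((J+1)\delta+o(1))nd.
\]
Put $h=d\sqrt{(J+2)\delta}$. Then $e_L(X)\le h|X|$, by the bound on $e(L)$ if $|X|\ge hn/d$, and by
(S2) otherwise. By (\ref{stay}), $e_A(X,V\setminus X)\ge\tau d|X|/3\ge2h|X|$ for $|X|\le n/2$. Lemma
\ref{orient} gives an orientation with outdegrees $s$, and each vertex fills its slots with its
outgoing edges.

\medskip\noindent{\bf Case 2: $\Delta_0=o(d)$.}
Let $\lambda$ be a median of the numbers of leaves in $\cal R$. We may assume that
$\lambda=\Omega(d)$ or $\lambda=o(d)$. Put $\rho=\eps/200$, and split $G[V]$ into layers
$D_1,\dots,D_6$ of density $\rho$ and a remaining layer $M$. Fix $\eta>0$ small in terms of $\rho$,
and $\beta>0$ small in terms of $\eta$. Choose $\lfloor\eps n/3\rfloor$ members of $\cal R$ with at
most $\lambda$ leaves, and call them \emph{fillers}. Their largest degree $\Delta$ satisfies
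$\Delta\le\min\{\lambda,\Delta_0\}$. Also choose a set ${\cal R}'$ of $\lfloor\eta n\rfloor$ other
members with at least $\lambda$ leaves.

If $\lambda=\Omega(d)$, let $B=V$. If $\lambda=o(d)$, let $B$ be a set of $\lfloor\beta n\rfloor$
vertices that is evenly spread with respect to $D_1,\dots,D_6$. Apply Lemma \ref{expander} to
$D_2[B]$ with $h=20\Delta$ to obtain $A$. Put $s(v)=\lceil\deg_A(v)/2\rceil+2\Delta$ for $v\in B$,
and $s(v)=0$ elsewhere.

\emph{Step 1: placing everything but the fillers.}
Choose $n$ trees outside $\cal R$ without seeds. If $\lambda=\Omega(d)$, root them arbitrarily. If
$\lambda=o(d)$, omit a leaf from each and root it at the neighbor of that leaf. The fillers have at
least $(\eps/24-o(1))nd$ edges, and $6\rho<\eps/24$. So Lemma \ref{approx} places in $M$ all trees
other than the fillers and ${\cal R}'$. If $\lambda=o(d)$, this leaves one slot at every vertex of
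$V$. We call these the \emph{parity slots}.

Let $r(v)$ be $s(v)$ plus the number of unused edges from $v$ to $Q$. Apply Lemma \ref{cover}(a) to
$D_1$ and ${\cal R}'$, with degree bound $\Delta_0$. The sum in its hypothesis is $o(nd)$ if
$\lambda=\Omega(d)$. If $\lambda=o(d)$, it is at most $C'\beta\lambda n+o(\lambda n)$, where $C'$
depends only on $\rho$. So the hypothesis holds. Use the new slots to cover the unused edges to $Q$.
Apart from the parity slots, there are now exactly $s(v)$ slots at each $v$.

\emph{Step 2: covering the edges that are not inside $B$.}
This step is needed only if $\lambda=o(d)$. We use part 4 of Lemma \ref{tools} twice. First, give each
vertex of $V$ a set of $\Delta+3$ outgoing arcs of $D_4$ with heads in $B$, called \emph{connectors},
so that each vertex is the head of $O(\Delta)$ connectors. Second, give each $v\in V\setminus B$ an
arc $v\to u(v)$ of $D_5$, so that the vertices $u(v)$ are distinct. This is possible because the sums
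being rounded are $1-\beta+o(1)$.

Let $L_0$ consist of all other unused edges that are not inside $B$. As long as $L_0$ has a subgraph
of minimum degree greater than $\Delta$, place a filler there and delete its edges. The number of
edges in unplaced fillers equals the number of unused edges minus the number of slots. Since $D_3[B]$
is unused and there are $o(nd)$ slots, $\Omega(n)$ fillers always remain. At the end $L_0$ is
$\Delta$-degenerate, and we orient it with outdegrees at most $\Delta$.

Tentatively fill each parity slot with a connector leaving its vertex. For each $v\in V\setminus B$
that now has an odd number of unused edges, fill the parity slot at $u(v)$ with the edge $u(v)v$
instead. Among the vertices outside $B$, this exchange changes the unused degree only at $v$. So all
these degrees become even.

Consider $L_0$ together with the unused arcs $v\to u(v)$. At each vertex pair up the incoming arcs,
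leaving at most one unpaired. This splits the arcs into paths of length $1$ or $2$, and each vertex is
an end of at most $\Delta+2$ of them. Extend each end outside $B$ by an unused connector. An even
number of unused connectors remain at each vertex outside $B$, and we pair them into paths of length
$2$. The unused edges not inside $B$ now form trails of length at most $4$ with both ends in $B$.
These are paths, because the girth is large, and each vertex is an end of $O(\Delta)=o(d)$ of them.
Cover them by Lemma \ref{cover}(b), using $D_6[B]$ and a small linear number of fillers.

\emph{Step 3: finishing inside $B$.}
Let $L$ be the graph of unused edges outside $A$. It lies inside $B$ and contains $D_3[B]$, so its
minimum degree on $B$ exceeds $10\Delta$. Place the remaining fillers in $L$ one at a time, deleting
their edges. At all times $e(L)$ exceeds the number of edges in unplaced fillers by exactly
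$\sum s(v)-e(A)$, which lies between $2\Delta|B|$ and $(2\Delta+\frac12)|B|$. So $L$ always has a
subgraph of minimum degree greater than $\Delta$, and we never get stuck.

Whenever possible, we use a subgraph of minimum degree greater than $10\Delta$. If this were always
possible, all degrees in the final $L$ would be at least $9\Delta$, contrary to its size. Hence the
final $L$ is $10\Delta$-degenerate. Lemma \ref{orient}, with $h=10\Delta$, fills all remaining slots.
\end{proof}

We now turn to the random graph, and $n$ again denotes its number of vertices. Fix a large integer
$\omega$, and put $c=\omega^{-6}$ and $m_1=\lfloor n^{1+10c}/2\rfloor$. For a given $m$ let
$d=\lceil2m/n\rceil$. A vertex of $G_m$ is \emph{atypical} if its degree differs from $d$ by more
than $d/\omega$. A cycle is \emph{short} if its length is at most $\omega$. A subgraph is
\emph{local} if it is connected and has at most $\omega^4$ vertices.

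\begin{lemma}\label{random}
Almost surely, $G_m$ has an isolated edge for all $n\le m\le0.2n\log n$, and it has the following
properties for all $0.2n\log n\le m\le m_1$.
\begin{enumerate}
\item $\big|e(X,Y)-d|X||Y|/n\big|\le C\sqrt{d|X||Y|}$ for all $X,Y$, where $C$ is an absolute constant.
\item Any $x\le d^2$ vertices span at most $(1+\omega^{-5})x$ edges. In particular, a local subgraph
has at most one cycle.
\item At most $n/d^5$ vertices are atypical or lie on short cycles.
\item No local subgraph contains $\omega^3$ atypical vertices, or both an atypical vertex and a cycle.
\item If a local subgraph contains three distinct atypical vertices $u,v,w$, then some edge has ends
of degrees at most $\max\{1,\deg(u)-d^{3/4}\}$ and $\max\{1,\deg(v)-d^{3/4}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p^\pm=(d\pm2)/n$ and $G^\pm=G(n,p^\pm)$. In the usual coupling, almost surely
$G^-\subseteq G_m\subseteq G^+$ throughout the second range. All failure probabilities below sum to
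$o(1)$ over the values of $d$.

By \cite[Theorem 5.2]{LeRi}, if $np\ge0.3\log n$, then with probability at least $1-n^{-2}$ the
adjacency matrix of $G(n,p)$ differs from its mean by $O(\sqrt{np})$ in operator norm. Applied to
$G^\pm$, this gives property 1. For property 2 let $j=\lfloor(1+\omega^{-5})x\rfloor+1$. The expected
number of subgraphs of $G^+$ with $x\le d^2$ vertices and $j$ edges is at most
\[
(en/x)^x(exp^+)^j\le\big(O(d)^{\omega^5+3}/n\big)^{j-x}\le n^{-1/2}.
\]

Whether a vertex of a given bounded set is atypical is determined, up to $O(1)$ in its degree, by
its edges leaving the set. These edges are independent for different vertices of the set. So, by
Chernoff's bound for $G^\pm$, each vertex required to be atypical contributes a factor
$\pi=\exp(-d/(4\omega^2))$ to a first moment. Property 3 follows from Markov's inequality, since the
expected number of vertices on short cycles is $O(d^\omega)$. The expected numbers of the two
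configurations in property 4 are at most $nd^{O(1)}\pi^{\omega^3}$ and $d^{O(1)}\pi$.

For property 5 we may assume $d\le\log^2n$, as otherwise there are almost surely no atypical
vertices. Define $\psi_d(j)=d-j+j\log(j/d)$ for $0\le j\le d$, and $\psi_d(j)=0$ for $j>d$. By
Chernoff's bound, requiring degree at most $j$ contributes a factor $O(e^{-\psi_d(j)})$. So the
expected number of local subgraphs with distinct vertices $u,v,w$, where $\deg(u)\le a$,
$\deg(v)\le b$ and $w$ is atypical, is at most $nd^{O(1)}\pi e^{-\psi_d(a)-\psi_d(b)}$. Hence, almost
surely, every triple in property 5 satisfies
\[
\psi_d(a)+\psi_d(b)\le\log n-d/(5\omega^2),\qquad
a=\min\{\deg(u),d\},\quad b=\min\{\deg(v),d\}.
\]
Replace $a$ by $a'=\max\{1,\lfloor a-d^{3/4}\rfloor\}$, and $b$ by $b'$ likewise. This increases the
left side by at most $O(d^{3/4}\log d)$.

Let $N$ count the ordered edges of $G^-$ whose ends have degrees at most $a',b'$ in $G^+$. By
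Stirling's formula, $q_j=\Pr[{\rm Bin}(n-4,p^+)\le j-1]\ge d^{-O(1)}e^{-\psi_d(j)}$ for
$1\le j\le d$. A given pair is counted with probability at least $(1-p^+)^4p^-q_{a'}q_{b'}$. Two
disjoint pairs are both counted with probability at most $(p^-q_{a'}q_{b'})^2$. A counted pair meets
$O(d)$ other counted pairs. Therefore
\begin{equation}\label{second}
\E N\ge nd^{-O(1)}e^{-\psi_d(a')-\psi_d(b')},\qquad
{\rm Var}\,N=O\big(d\,\E N+p^+(\E N)^2\big).
\end{equation}
For the relevant pairs $a',b'$ we have $\E N\ge\exp(d/(6\omega^2))$, and Chebyshev's inequality gives
property 5. The same computation with $a'=b'=1$, $p^-=1/n$ and $p^+=(0.4\log n+2)/n$ gives an edge
that is isolated throughout the first range.
\end{proof}

We also need Haxell's theorem on independent transversals \cite{Hax} (see also
\cite[Theorem 2]{GrHa}), in the following form.

\begin{lemma}\label{haxell}
Let each of finitely many tasks have a finite set of candidates, and let some pairs of candidates for
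different tasks conflict. Suppose that for every nonempty set $I$ of tasks, and every set of at most
$2|I|$ candidates for tasks in $I$, some candidate for a task in $I$ conflicts with none of them. Then
we can choose one candidate for each task with no conflicts.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\eps\le1/2$, and put $m_2=\lceil n^{1+3c}\rceil$. Almost surely the process satisfies Lemma
\ref{random}, all degrees of $G_{m_1}$ are within $n^{6c}$ of $n^{10c}$, and all degrees of $G_{m_2}$
lie between $n^{3c}$ and $3n^{3c}$. We claim that for some $\omega=\omega(\eps)$ and all large $n$
these properties imply the assertion. Otherwise there is a sequence of counterexamples along which
$\omega\to\infty$ as slowly as we wish, say $\omega\le\log\log n$. Consider such a sequence, with a
list of members of $F$ into which $G_m$ does not decompose. Some member is not $K_2$, so $G_m$ has no
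isolated edge, and $m>0.2n\log n$. If $m\le m_1$, put $G=G_m$.

Suppose that $m>m_1$. Greedily embed trees of the list in $G_m-E(G_{m_1})$ until what remains is
$k$-degenerate, and orient the remainder with outdegrees at most $k$. Assign a new tree to each
remaining arc. Its candidates are the embeddings that map a leaf to the head, the neighbor of this
leaf to the tail, and all other edges into $G_{m_2}$. Candidates conflict if they share an edge.
Given at most $2|I|$ candidates, delete their edges from $G_{m_2}$, and then repeatedly delete
vertices of degree at most $k$. If $z$ vertices are deleted, then $zn^{3c}\le2(2k|I|+kz)$, so
$z<|I|/k$. Hence the tail of some arc of $I$ survives, and its tree can be embedded greedily. By Lemma
\ref{haxell} we can cover all these arcs. The unused edges form a graph $G\subseteq G_{m_1}$, and each
vertex has lost at most $3n^{3c}$ edges of $G_{m_1}$. With $d=\lceil2m_1/n\rceil$, the graph $G$ has
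no atypical vertices and has properties 1--5, with $C+1$ in place of $C$.

In both cases $k\le(\frac12-\frac\eps4)d$, and every edge of $G$ admits every member of $F$. Let
$Q_0$ be the set of vertices that are atypical or lie on short cycles. Join two vertices of $Q_0$ if
their distance in $G$ is at most $4$, and call the resulting components \emph{clusters}. By
properties 2 and 4, a cluster either induces a short cycle and has no atypical vertex, or consists of
fewer than $\omega^3$ atypical vertices and induces a forest. Every cluster lies in a local subgraph.

A neighbor $w$ of $u\in Q_0$ is \emph{free} if no path of length at most $3$ starts with $uw$ and
ends in $Q_0$. By property 2, at most $2\omega^3$ neighbors of $u$ are not free. A free neighbor lies
outside $Q_0$, has exactly one neighbor in $Q_0$, and is adjacent to no other free neighbor.

Assign a different tree $H$ of the list to each edge $uu'$ of $G[Q_0]$. We shall map an edge $xy$ of
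$H$ onto $uu'$, and map the other neighbors of $x$ and $y$ to free neighbors of $u$ and $u'$, using
no free neighbor twice. This will be the seed of $H$. For $H=K_2$ there is nothing to choose.
Otherwise let $s\ge2$ be the least degree of a vertex of $H$ adjacent to a leaf. There are three
kinds of clusters to consider.

If the cluster consists only of $u$ and $u'$, then all their other neighbors are free, by property 4.
We use the fact that $uu'$ admits $H$.

If the cluster is a short cycle, orient it cyclically. For an arc $u\to u'$, take $y$ to be a leaf.
There are more than $k$ free neighbors at $u$.

Otherwise the cluster has at least three atypical vertices. Orient each component of its forest
toward a vertex of least degree in $G$. Consider an arc $u\to u'$ in the component oriented toward
$u_0$, and put $b=d^{3/4}$. If $\deg(u)\ge s+b$, take $y$ to be a leaf whose neighbor $x$ has degree
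$s$. If not, apply property 5 to $u$ and $u_0$. The edge it provides admits $H$, so $H$ has an edge
$xy$ with
\[
\deg_H(x)\le\max\{1,\deg(u)-b\}<s,\qquad \deg_H(y)\le\max\{1,\deg(u_0)-b\}<s.
\]
We use this edge. Neither end is adjacent to a leaf, so neither end is a leaf. Therefore
$\deg(u_0)>b$, and so $u$ and $u'$ have degree greater than $b$. If $H$ is rooted at $x$, every
branch at $x$ contains a leaf and all edges at its neighbor, and hence at least $s$ edges. So
$\deg_H(x)\le\min\{s,k/s\}\le\sqrt k$, and the same holds for $y$. Each vertex of the cluster is the
tail of at most one arc, and $\omega^3(\sqrt k+2)\le b$. Thus there are enough free neighbors.

Let $Q$ consist of $Q_0$ and the free neighbors used, and let $V$ be its complement. The seeds
decompose $G[Q]$. Delete the edges of the short cycles from $G$, and delete the corresponding leaves
from their trees and seeds, discarding any tree left with no edge. We check the hypotheses of Lemma
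\ref{det}.

Property 1 implies that all degrees are $O(d)$. So, by property 3, $|Q|=O(n/d^4)$ and $o(n)$ edges
meet $Q$. Each neighbor in $Q$ of a vertex $v\in V$ starts a path of length at most $2$ from $v$ to
$Q_0$. These paths end in a single cluster, so by property 2 there are at most $2\omega^3$ such
neighbors. This proves (S1), and (S2) follows from property 1. A connected subgraph with $x\le d^2$
vertices that contains a cycle now has $x>\omega$, so its cycle rank is at most
$\omega^{-5}x+1\le2x/\omega$. This proves (S3). Every open vertex is a free neighbor, so it lies in
one seed and has $(1+o(1))d$ neighbors in $V$.

Apply Lemma \ref{det} with $\eps/4$. A tree with a seed uses no other vertex of $Q$, so the deleted
leaves can be restored. This decomposes $G_m$ into the given list, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{window}]
Let $N$ count the edges that do not admit $H$. By Theorem \ref{main}, it suffices to find the limit
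of $\Pr[N=0]$. Put $d=2m/n$. For fixed $t$ and $j$, the probability that the edges meeting $t$ given
vertices are exactly $j$ given edges is $(1+o(1))(d/n)^je^{-td}$. Hence
\[
\E N=(1+o(1))\,\frac n2\,e^{-2d}\sum_{(a,b)\ \mathrm{bad}}\frac{d^{a+b-1}}{(a-1)!\,(b-1)!}
\longrightarrow\kappa e^{-x}.
\]
In a factorial moment of $N$, consider the graph induced by the ends of the counted edges. A
component with $t\ge3$ vertices contributes a factor $nd^{O(1)}e^{-td}=o(1)$. So only induced
matchings matter, and the $i$th factorial moment tends to $(\kappa e^{-x})^i$. Thus $N$ is
asymptotically Poisson with mean $\kappa e^{-x}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Put $d=np$. The function $d\mapsto\psi_d(k)$ is convex, vanishes for $d\le k$, and equals
$\frac12\log n$ at $d_k$. Suppose that $d\ge(1+\eps)d^*$, and write $t=d/d_k\ge1+\eps$. The expected
number of edges with both ends of degree less than $k$ is
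$O(nde^{-2\psi_d(k)})=O(td_kn^{1-t})=o(1)$. Every other edge admits all members of ${\cal T}_k$.
Almost surely there are at least $(1+\eps/2)kn$ edges, so Theorem \ref{main} applies.

Now let $1\le d\le(1-\eps)d^*$, and take a list of copies of $K_{1,k}$ together with fewer than $k$
single edges. If $d^*=d_k$ or $d\le0.4\log n$, then $d=O(\log n)$ and
$\psi_d(k-1)\le(\frac12-\Omega(1))\log n$. The computation (\ref{second}) with $p^\pm=p$ then gives,
almost surely, $n^{\Omega(1)}>k$ edges that lie in no copy of $K_{1,k}$. In the remaining case
$d^*=2k$ and $d\to\infty$. The list then has at most $(1-\eps+o(1))n$ members, and their centers would
form a vertex cover. But almost surely the independence number is $o(n)$.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item Theorem \ref{main} applies to all larger densities, but only to trees with at most $n^c$ edges,
and the proof gives no explicit value of $c$. The restriction comes from (S3), which makes
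attachments of bounded depth automatically injective. We expect that the threshold for ${\cal T}_k$
remains $2k/n$ up to $k=(\frac12-o(1))n$, but we have not proved this.
\item For $k\ge1.63\log n$, Corollary \ref{all} shows that the factor $1+\eps$ in Theorem \ref{main}
cannot be replaced by $1-\eps$. It would be interesting to determine the second-order term of the
threshold in this range, and to decide whether stars are the last obstruction to disappear.
\end{itemize}

\newpage
\appendix
\section{Proofs of Lemmas \ref{approx} and \ref{cover}}
Throughout the appendix $G$ is semi-random and $n=|V|$. In both proofs a greedy procedure does most of
the work. The following lemma deals with the $o(n)$ trees that are needed afterwards.

\begin{lemma}\label{rooted}
Fix $\alpha>0$. Let $U\subseteq V$, and let $D,D'$ be edge-disjoint oriented subgraphs of $G$ with all
heads in $U$. Consider $o(n)$ trees with at most $d$ edges. In each, a subtree of bounded diameter is
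already embedded, and these subtrees are edge-disjoint from each other and from $D\cup D'$. Root each
tree in its subtree, and suppose that every vertex has at most $\alpha d$ unembedded children. A
\emph{port} of a tree is the image of an embedded vertex with an unembedded child. Suppose that the
vertices of $U$ have outdegree at least $4\alpha d$ in $D$, the ports have outdegree at least
$4\alpha d$ in $D'$, and one of the following holds:
\begin{enumerate}
\item[(i)] no vertex is a port of two trees;
\item[(ii)] each port lies in $V$ and belongs to $o(d)$ trees, and at most two edges of each tree
leave its embedded subtree.
\end{enumerate}
Then the embeddings extend along arcs of $D\cup D'$ to edge-disjoint clean copies.

Suppose in addition that $O(1)$ unembedded vertices of each tree are marked, and that $U_0\subseteq U$
contains $\Omega(d)$ vertices of each out-neighborhood mentioned above. Then all the marked vertices
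can be mapped to distinct vertices of $U_0$.
\end{lemma}
\begin{proof}
The candidates for a tree are its clean extensions that use arcs of $D'$ at the ports, use arcs of
$D$ elsewhere, and map the marked vertices into $U_0$. Candidates for different trees conflict if
they share an edge, or if two of their marked vertices have the same image.

Take a set $I$ of trees and at most $2|I|$ candidates, and fix a sufficiently small $\xi>0$. Let $Z_0$
consist of the images of the marked vertices in these candidates, and of the vertices that are tails
of at least $\xi d$ of their arcs in $D$. Then $|Z_0|=O(|I|)=o(n)$. Let $Z$ be the $\xi$-closure of
$Z_0$. Call a port \emph{spoiled} if it has at least $\xi d$ neighbors in $Z$ or, in case (ii), if it
is the tail of at least $\xi d$ arcs of $D'$ used by the candidates.

There are $O(|I|/d)$ spoiled ports in $V$. This follows from part 3 of Lemma \ref{tools} and, in case
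(ii), from the fact that the candidates use at most $4|I|$ arcs of $D'$. By (S1) there are $o(|I|)$
spoiled ports in $Q$. In either case only $o(|I|)$ trees have a spoiled port, so some tree in $I$ has
none.

Extend this tree greedily by Lemma \ref{clean}, putting new vertices outside $Z$ and treating marked
children first. At each vertex, fewer than $2\xi d$ outgoing arcs lead into $Z$ or belong to the given
candidates for other trees. So we always have at least two choices. We obtain a candidate that
conflicts with none of the given ones, and Lemma \ref{haxell} applies.
\end{proof}

The next lemma packs bounded branches at prescribed vertices. It is here that the size bound
$(\frac12-\eps)d$ lets us accommodate vertices of large degree.

\begin{lemma}\label{stock}
Let $\cal S$ be the set of branch types with at most $K$ edges, where $K$ is fixed. Let $M'$ be a
layer on $V$, viewed as an undirected graph with degrees $(1+o(1))d'$. Let $a_S(v)$, for
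$S\in\cal S$ and $v\in V$, be nonnegative integers that are constant on the parts of a partition of
$V$ into boundedly many evenly spread sets. Suppose that
\[
\sum_{v,S}a_S(v)e(S)\le e(M')-\Omega(nd),
\]
and that any two of the sums $\sum_Sa_S(v)$ differ by at most $(\frac12-\Omega(1))d'$. Then $M'$
contains edge-disjoint branches, of which $a_S(v)$ have type $S$ and root $v$.
\end{lemma}
\begin{proof}
Write $\E$ for the average over $V$. Add a small positive constant to every $a_S(v)/d'$. Then add a
further nonnegative number, the same for all $v$, when $S$ is the single edge. We can do this so that
the resulting numbers $x_S(v)$ satisfy $\sum_Se(S)\E x_S=\frac12$. Put $\ell=\sum_Sx_S$. Any two
values of $\ell$ differ by at most $\frac12-\Omega(1)$. For $\theta\in[0,1]$ define
\[
w(v)=\tfrac12+\theta(\ell(v)-\E\ell),\qquad P(u,v)=\tfrac12+w(u)-w(v).
\]
Both are positive, $P(u,v)+P(v,u)=1$, and $\E_vP(u,v)=w(u)$. Let $\mu(R,S)$ be the number of branches
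of type $S$ at the child of the root of $R$. By downward induction on $e(S)$, define
\begin{equation}\label{flow}
y_S(v)=x_S(v)+\sum_R\mu(R,S)\,\E_u\frac{y_R(u)P(u,v)}{w(u)},
\end{equation}
and put $y=\sum_Sy_S$. Averaging gives $\E y_S=\E x_S+\sum_R\mu(R,S)\E y_R$. Multiply by $e(S)$ and
sum over $S$. Since $\sum_S\mu(R,S)e(S)=e(R)-1$, we get $\E y=\frac12$.

By (\ref{flow}), the function $y-\ell+g(\theta)w$ is constant on $V$, where
$g(\theta)=\sum_{R,S}\mu(R,S)\E(y_R/w)$ is nonnegative and continuous. Consequently
\[
y=\tfrac12+(1-\theta g(\theta))(\ell-\E\ell).
\]
By the intermediate value theorem we can choose $\theta$ with $1-\theta g(\theta)=\theta$. Then $y=w$.

Independently turn each edge $uv$ of $M'$ into an arc $u\to v$ of color $S$ with probability
$y_S(u)P(u,v)/w(u)$. Since $y=w$, these probabilities sum to $1$ over the colors and the two
directions. They depend only on the parts containing $u$ and $v$. By $(*)$ there is an outcome in
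which each $v$ has outdegree $y_S(v)d'+o(d)$ in color $S$, and indegree
$d'\,\E_u[y_R(u)P(u,v)/w(u)]+o(d)$ in color $R$, for all $S$ and $R$.

By (\ref{flow}) and the constant added at the start, at each $v$ we can set aside $a_S(v)$ outgoing
arcs of color $S$ as first edges. We can also assign $\mu(R,S)$ further outgoing arcs of color $S$ to
each incoming arc of color $R$, using no arc twice. Following these assignments from the first edges
gives the required branches. They are trees because the girth tends to infinity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Put $\rho=\min\{\delta,\eps\}/20$. Split $M$ into layers $D_1,\dots,D_4$ of density $\rho$ and a layer
$M'$, whose undirected degrees are $(1+o(1))d'$ with $d'\ge(1-0.9\eps)d$. Fix $\gamma$ small in terms
of $\rho$, and put $K=\lceil\gamma^{-2}\rceil$. Then fix $\sigma$ small in terms of $K$, and $\nu$
small in terms of $\sigma$. A branch is \emph{small} if it has at most $K$ edges.

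Root each tree with a seed at a vertex of the seed, and disregard the branches that begin with an
edge of the seed. Root every other tree that has no given root at a leaf. The \emph{hubs} are the $n$
given roots, the open vertices, and all vertices with at least $\gamma d$ small branches. The other
vertices are \emph{ordinary}. Deleting the small branches at the hubs of a tree leaves its
\emph{trunk}. Outside the seeds, a hub has at most $d/K$ children in the trunk, and an ordinary vertex
has at most $2\gamma d$. We first reserve the small branches, and then steer the hubs of the trunks
to them.

\emph{Step 1: reserving the small branches.}
The \emph{profile} of a hub records its number of small branches of each type, rounded up to a
multiple of $\lceil\sigma d\rceil$. There are boundedly many profiles. A \emph{bundle} is a multiset
of branch types that are to be reserved at a single vertex. Create the following bundles:
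\begin{itemize}
\item one for each hub of a tree without a seed, given by its profile;
\item $\lceil\nu n\rceil$ spare bundles for each profile of a nonroot hub of such a tree;
\item $\lceil\nu n\rceil$ \emph{star bundles}, each consisting of $\lfloor(\frac12-\eps)d\rfloor$
single edges.
\end{itemize}
Each bundle has at most $(\frac12-0.9\eps)d\le(\frac12-0.4\eps)d'$ branches.

Put the bundles of the $n$ given roots into $n$ different bins. Put each remaining bundle, in turn,
into a bin that currently has the fewest branches. The numbers of branches in any two bins then
differ by at most $(\frac12-0.9\eps)d$. In particular each bin has at most $d$ branches, and hence at
most $2/\gamma$ bundles. Classify the bins by their contents and by the label of their root. There
are boundedly many classes. By part 2 of Lemma \ref{tools}, we can identify the bins with the
vertices of $V$ so that each class is evenly spread with respect to all the layers under
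consideration. This fixes the images of the given roots, and spreads their labels as required. The
set $U_0$ of vertices holding a star bundle is evenly spread, and
$\gamma\nu n/2\le|U_0|\le\lceil\nu n\rceil$.

At every vertex we also ask for $\lceil2K\nu d\rceil$ \emph{extra} branches of each small type. By the
choice of $\sigma$ and $\nu$, the bundles and extra branches together have at most $\delta nd/10$ more
edges than the deleted branches. Lemma \ref{stock} finds all of them in $M'$. The rest of $M'$, which
we call $M''$, has at least $\delta nd/2$ more edges than all the trunks together.

\emph{Step 2: placing most trunks.}
We embed clean copies of the trunks without seeds, one at a time. Each nonroot hub will claim an
unclaimed nonroot bundle of its profile at its image; star bundles are not used here. Edges leading
to a hub use $D_1$. Edges from a hub to an ordinary child use $D_2$. All other edges use $M''$. In
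total we use $O(n)$ arcs of $D_1$, and at most $(2/\gamma)d/K\le2\gamma d$ arcs of $D_2$ out of any
vertex.

Before each trunk, the unused part of $M''$ has a subgraph $C$ of minimum degree at least
$\delta d/2$. By (S2), $|V(C)|\ge\delta n/3$. Because of the spare bundles, for each profile $j$ of a
nonroot hub the set $P_j$ of vertices with an unclaimed bundle of that profile has size at least
$\gamma\nu n/2$. Put $\xi=\rho\gamma\nu/20$. By (\ref{mix}), all but $o(n)$ vertices have at least
$\rho\delta d/6$ arcs of $D_2$ into $V(C)$, and at least $4\xi d$ unused arcs of $D_1$ into each
$P_j$. Let $Z$ be the $\xi$-closure of the set of exceptions, so that $|Z|=o(n)$.

Take a remaining trunk, without a seed, that does not have a given root with image in $Z$. Embed it
from the root, putting ordinary vertices in $V(C)\setminus Z$ and nonroot hubs of profile $j$ in
$P_j\setminus Z$. A vertex outside $Z$ has fewer than $\xi d$ neighbors in $Z$, and $\gamma$ is small
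compared with $\rho\delta$. So there are always at least two choices, and Lemma \ref{clean} applies.
When no such trunk remains, only $o(n)$ trunks are unplaced, because the given roots have distinct
images and there are $o(n)$ seeds.

\emph{Step 3: completing the trees.}
Place the remaining trunks by Lemma \ref{rooted}(i), starting from their roots or seeds. Take $U=V$,
$\alpha=\rho/5$ and $D=D_3$. Let $D'$ consist of $D_4$ and the edges from the open vertices to $V$,
directed toward $V$. Mark the unembedded hubs, of which each tree has at most $1/\gamma$. They are
mapped to distinct vertices of $U_0$.

The given roots, and the hubs that claimed bundles, take their small branches from their bundles. A
marked hub takes the first edges of its small branches from a star bundle at its image. An open
vertex takes them from its unused edges to $V$. Each vertex of $V$ is the far end of at most
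$(\nu+o(1))d$ of these first edges, by (S1) and because $U_0$ is evenly spread. Each first edge must be
continued by at most $K$ small branches, and the extra branches suffice for this.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
Split $D$ into five layers $D_1,\dots,D_5$ of equal density. Their outdegrees are at least
$5\alpha d$ for some fixed $\alpha>0$, and we assume $\eta\le\alpha^2/4$. Root each tree at a leaf.

We first choose \emph{sites} in each tree. In (a), let $w(x)$ be the number of children of $x$ that
are leaves, and let $q(x)$ be the number of its other children. Then
\[
\sum_{x:\,q(x)>2w(x)}w(x)\le\sum_{x:\,q(x)\ge2}(q(x)-1)\le\sum_{x:\,q(x)=0}w(x).
\]
The second inequality follows by counting the childless vertices that remain after the nonroot leaves
are deleted. So the vertices with $w>0$ and $q\le2w$ have total weight $w$ at least $(\lambda-1)/2$.
The sites are those among them whose depth has the parity carrying the larger weight. They are
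pairwise nonadjacent, they exclude the root, and their total weight is at least $\lambda/8$.

In (b), a site is a descending path of five nonroot vertices, each with exactly one child. The
vertices of degree $2$ form $o(d)$ paths and number $\Omega(d)$. So we can choose $\Omega(d)$ disjoint,
pairwise nonadjacent sites.

In (a), a \emph{request} is a vertex $v$ that has fewer than $r(v)$ slots; its \emph{entry} and
\emph{exit} are both $v$. In (b), a request is a path of $\cal P$ that is not yet covered; we fix one
end as its entry and the other as its exit.

We embed $\lfloor\eta n/2\rfloor$ of the trees one at a time, and build a set $W$ of \emph{witnesses},
initially empty. Before each tree, let $Z$ be the $\alpha$-closure of the set consisting of $W$ and
the tails of at least $\alpha d$ used arcs of $D_1$. That set has size at most
$\eta n/\alpha\le\alpha n/4$. So $|Z|\le\alpha n/2$, and the set $Y$ of vertices with at least
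$\alpha d$ neighbors in $Z$ has size $O(n/d)$. Both $Z$ and $Y$ only grow. A request is
\emph{available} if its exit is not in $Y$.

Grow a clean copy of the tree from a vertex of $U\setminus Z$, along arcs of $D_1$ into
$U\setminus Z$. When we reach a site, its parent has an image $x\notin Z$. Suppose that at least two
unused arcs of $D_2$ lead from $x$ to entries of available requests. Then one of them is not the
exception in Lemma \ref{clean}. We follow it and \emph{serve} such a request, as follows.
\begin{itemize}
\item In (a), we map the site to the request $v$. We omit its leaf children one by one, until all
are omitted or $v$ has $r(v)$ slots.
\item In (b), we map an initial segment of the site onto the requested path.
\end{itemize}
The remaining children at the exit are sent to $U\setminus Z$ along arcs of $D_3$. If there are no
two such arcs of $D_2$, the site \emph{fails}, and we embed it through $D_1$ like the other vertices.
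At the first failure in a tree, we add $x$ to $W$.

Only $o(d)$ arcs of $D_3$ are ever used out of a vertex $v$. This is clear in (b). In (a), each site
served at $v$, except perhaps the last, creates $w$ slots and uses at most $2w$ arcs, so the total is
at most $2r(v)+\Delta$. Exits in use lie outside $Y$, and all other vertices from which we extend lie
outside $Z$. Hence there are always at least two choices, and each tree is completed.

At most $\eta n/5$ of these trees have no failure. In (b) this holds because each such tree covers
$\Omega(d)$ of the $o(nd)$ paths. In (a), the sum of $\min\{w,\lambda\}$ over the sites of a tree is
at least $\lambda/8$. Its sum over all sites served at $v$ is at most $r(v)+\min\{\lambda,\Delta\}$,
and is zero if $r(v)=0$. So at most $8\eta n/50$ trees have no failure. Different trees give different
witnesses, since earlier witnesses lie in $Z$. Thus in the end $|W|\ge\eta n/4$.

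Let $S$ be the set of entries of the requests that are still available at the end. These requests
were available throughout. So each witness has at most one unused arc of $D_2$ into $S$. Also, each
vertex is the head of $o(d)$ used arcs of $D_2$. Hence at most $n+o(d|S|)$ arcs of $D_2$ go from $W$
to $S$. Comparing with (\ref{mix}) gives $|S|=O(n/d)$. Every remaining request has its entry in $S$ or
its exit in $Y$. Therefore only $o(n)$ slots are missing in (a), and only $o(n)$ paths are uncovered
in (b).

We serve these with $o(n)$ new trees. In (a), no tree is a star, so each has a nonleaf vertex with
exactly one nonleaf neighbor. Map this vertex to a request $v$ and omit its adjacent leaves. Repeat
with further trees until every $v$ has at least $r(v)$ slots. In (b), for each uncovered path take a
new tree, and map onto the path a subpath whose vertices all have degree $2$. In both cases Lemma
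\ref{rooted}(ii), applied to $D_4$ and $D_5$, completes these trees. In (a) a vertex may now have up
to $\Delta$ surplus slots, which we fill with unused arcs of $D_3$.

Finally, $D_1$ always retains $\Omega(nd)$ unused edges. We place the remaining trees in it one by
one, each in a subgraph of minimum degree greater than $\Delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABCT} P. Allen, J. B\"ottcher, D. Clemens and A. Taraz, Perfectly packing graphs with bounded
degeneracy and many leaves, arXiv:1906.11558.
\bibitem{AlSp} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo and D. Osthus, Edge-decompositions of graphs with high
minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.
\bibitem{BHLMT} J. Bensmail, A. Harutyunyan, T.-N. Le, M. Merker and S. Thomass\'e, A proof of the
Bar\'at--Thomassen conjecture, \emph{J. Combin. Theory Ser. B} 124 (2017), 39--55.
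\bibitem{Bo} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.
\bibitem{DGILP} M. Delcourt, C. Greenhill, M. Isaev, B. Lidick\'y and L. Postle, Decomposing random
regular graphs into stars, arXiv:2308.16037.
\bibitem{FeSa} A. Ferber and W. Samotij, Packing trees of unbounded degrees in random graphs,
arXiv:1607.07342.
\bibitem{FrPi} J. Friedman and N. Pippenger, Expanding graphs contain all small trees,
\emph{Combinatorica} 7 (1987), 71--76.
\bibitem{GiHu} A. Gir\~ao and E. Hurley, Embedding induced trees in sparse expanding graphs,
arXiv:2406.04260.
\bibitem{GrHa} A. Graf and P. Haxell, Finding independent transversals efficiently, arXiv:1811.02687.
\bibitem{Hak} S. L. Hakimi, On the degrees of the vertices of a directed graph,
\emph{J. Franklin Inst.} 279 (1965), 290--308.
\bibitem{Har} V. Harangi, Star decompositions via orientations, arXiv:2506.05194.
\bibitem{Hax} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001),
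345--347.
\bibitem{KeSt} P. Keevash and K. Staden, Ringel's tree packing conjecture in quasirandom graphs,
arXiv:2004.09947.
\bibitem{LeRi} J. Lei and A. Rinaldo, Consistency of spectral clustering in stochastic block models,
\emph{Ann. Statist.} 43 (2015), 215--237.
\bibitem{MPS} R. Montgomery, A. Pokrovskiy and B. Sudakov, A proof of Ringel's conjecture,
\emph{Geom. Funct. Anal.} 31 (2021), 663--720.
\bibitem{Yu1} R. Yuster, Tree decomposition of graphs, \emph{Random Structures Algorithms} 12 (1998),
237--251.
\bibitem{Yu} R. Yuster, Families of trees decompose the random graph in an arbitrary way,
\emph{Combin. Probab. Comput.} 13 (2004), 893--910.
\end{thebibliography}

\end{document}
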